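\documentclass{amsart}
\usepackage{amssymb}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}[intro]{Theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\un}{\mathbf{1}}

\let\al=\alpha
\let\de=\delta
\let\De=\Delta
\let\ga=\gamma
\let\Ga=\Gamma
\let\la=\lambda
\let\si=\sigma

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Waves and the form spectrum of hyperbolic manifolds]
{The wave equation and the differential form spectrum of hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J50, 53C35; Secondary 22E40, 58J45}
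\keywords{Hyperbolic manifolds, Hodge-de~Rham Laplacian, critical exponent, finite propagation
speed}


\begin{abstract}
We give a short proof of the theorem of Carron and Pedon which bounds from below the $L^2$
spectrum of differential forms on a hyperbolic manifold in terms of the critical exponent. It
combines the finite propagation speed of waves with a packing argument on spheres. All hyperbolic
spaces, all degrees and all torsion-free discrete groups are treated at once, and neither a Green
kernel nor the function case is needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a hyperbolic space $X=\Hyp^n_\K=G/K$, where $\K=\R,\C,\mathbb{H}$ and $n\ge2$, or
$\K=\mathbb{O}$ and $n=2$. Its real dimension is $dn$, with $d=\dim_\R\K$. The metric is scaled so
that the sectional curvature is $-1$ in the real case and ranges over $[-4,-1]$ otherwise. Balls
then have exponential growth rate $2\rho=dn+d-2$. Write $o=eK$, and $|g|=\dist(o,go)$ for $g\in G$.
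A torsion-free discrete subgroup $\Ga$ of $G$ defines a hyperbolic manifold $\Ga\backslash X$, and
has a critical exponent
$$\de(\Ga)=\inf\Big\{s>0\,:\,\sum_{\ga\in\Ga}e^{-s|\ga|}<+\infty\Big\}.$$

Denote by $\la_0^p(\Ga\backslash X)$ the least point of the $L^2$ spectrum of the Hodge-de~Rham
Laplacian on $p$-forms of $\Ga\backslash X$. For $p=0$ this number was determined by J.~Elstrodt
(\cite{Elstrodt}) and S.~Patterson (\cite{Patterson}) for surfaces, by D.~Sullivan
(\cite{Sullivan}) for $\K=\R$, and by K.~Corlette (\cite{Corlette}) in general:

\begin{theo}\label{SC}
One has $\la_0^0(\Ga\backslash X)=\rho^2-\max\{\de(\Ga)-\rho,0\}^2$.
\end{theo}

G.~Carron and E.~Pedon extended the lower bound contained in this formula to all degrees
(\cite{CP}, Theorem~B). Let $\al_p$ be the point where the continuous spectrum of the Laplacian on
$p$-forms of $X$ begins. Their result, of which we give a new proof, is the following.

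\begin{theo}\label{princ}
Suppose that $\de(\Ga)\le\rho+\sqrt{\al_p}$, and set
$$\beta_p=\begin{cases}
\al_p&\text{if }\de(\Ga)\le\rho,\\
\al_p-(\de(\Ga)-\rho)^2&\text{if }\de(\Ga)\ge\rho.
\end{cases}$$
\begin{enumerate}
\item For $p\ne\frac{dn}{2}$, one has $\la_0^p(\Ga\backslash X)\ge\beta_p$.
\item For $p=\frac{dn}{2}$, one has $\la_0^p(\Ga\backslash X)=0$ or
$\la_0^p(\Ga\backslash X)\ge\beta_p$. If $\de(\Ga)<\rho+\sqrt{\al_p}$ and $0$ belongs to the
spectrum, then $0$ is a discrete eigenvalue, isolated in the spectrum.
\end{enumerate}
\end{theo}

As in \cite{CP}, a discrete eigenvalue is allowed to have infinite multiplicity; this happens
already for trivial $\Ga$.

The proof in \cite{CP} constructs the Green kernel for $p$-forms on $X$ by solving a singular
system of differential equations, dominates it by the scalar Green kernel, and concludes by means
of the function case. It is noted there that for convex cocompact groups the theorem also follows
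from the work of U.~Bunke and M.~Olbrich (\cite{BO}).

Our argument does not compute any kernel. We let a compactly supported form evolve under the wave
equation shifted by $\al_p$. On $X$, the $L^2$ norm of the wave stays bounded. Rotational symmetry
forces its mass to spread over spheres, so it has size $\mathrm{O}(e^{-\rho r})$ at distance $r$
from $o$. At time $t$ it has met at most about $e^{\de(\Ga)t}$ points of the orbit $\Ga o$. The
corresponding wave on $\Ga\backslash X$ therefore grows locally with exponential rate at most
$\max\{\de(\Ga)-\rho,0\}$. But spectrum at $\al_p-\si^2$ would make it grow like $\cosh\si t$.

These ideas have well-known precedents. Finite propagation speed was made into a tool for
estimating functions of the Laplacian by J.~Cheeger, M.~Gromov and M.~Taylor (\cite{CGT}). P.~Lax
and R.~Phillips (\cite{LP}) used the shifted wave equation in the opposite direction, to count
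orbit points from spectral data. P.~Sarnak and X.~Xue (\cite{SX}) bounded multiplicities of
exceptional eigenvalues by summing compactly supported kernels over a lattice, and the cogrowth
formula of R.~Grigorchuk and J.~Cohen (see \cite{Cohen}) is a discrete model of the function case.
Closest in spirit is the paper \cite{CHH} of M.~Cowling, U.~Haagerup and R.~Howe. Our decay
estimate is an elementary variant of their bound for $K$-finite matrix coefficients, and like them
we read off a spectral bound from growth rates on a dense set of vectors. Our contribution is to
notice that these elementary tools suffice for the whole of Theorem~\ref{princ}.

Section~2 recalls the standard facts that we use, and Section~3 contains the decay estimate. In
Section~4 we prove Theorem~\ref{princ}, describe the nature of the spectrum when $\de(\Ga)<\rho$,
and compare the argument with other methods.

\section{Notations and background material}

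On a complete Riemannian manifold, the Hodge-de~Rham Laplacian is nonnegative and essentially
self-adjoint on compactly supported smooth $p$-forms (\cite{Chernoff}). We write $\De_p$ for its
closure on $X$, and $\De_p^\Ga$ for its closure on $Y=\Ga\backslash X$. The group $G$ acts
unitarily on $L^2(\wedge^pT^*X)$ by $g\cdot u=(g^{-1})^*u$, and this action commutes with $\De_p$.

\subsection{Hyperbolic spaces}

We need two geometric properties of the sphere $S_r$ of centre $o$ and radius $r$. The group $K$
acts transitively on it, and its area is a constant multiple of
$(\sinh r)^{dn-1}(\cosh r)^{d-1}$. In particular, for some $c>0$,
\begin{equation}\label{shell}
\operatorname{vol}\{x\in X\,:\,r\le\dist(o,x)\le r+1\}\ge c\,e^{2\rho r}\qquad\forall r\ge0.
\end{equation}

The constant $\al_p$ comes from the classical description of the spectrum of $X$ itself (see
\cite{Borel}, \cite{Olbrich} and \cite{Lott}, \S VII; explicit values are in \cite{Donnelly},
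\cite{Pedon99}, \cite{Pedon05}).

\begin{thm}\label{specX}
The kernel of $\De_p$ is trivial unless $p=\frac{dn}{2}$, and in that degree $\al_p>0$. On the
orthogonal complement of the kernel, the spectrum of $\De_p$ is $[\al_p,+\infty)$ and is absolutely
continuous.
\end{thm}

This statement involves no discrete group, and is background material in \cite{CP} as well.
Absolute continuity will play no role in the proof of Theorem~\ref{princ}.

\subsection{Differential forms on the quotient}

For $u\in C_0^\infty(\wedge^pT^*X)$, the locally finite sum
$$Pu=\sum_{\ga\in\Ga}\ga\cdot u$$
is $\Ga$-invariant, and we regard it as an element of $C_0^\infty(\wedge^pT^*Y)$. A partition of
unity shows that $P$ maps onto this space. Clearly $P\De_p=\De_p^\Ga P$, and unfolding the integral
over $Y$ gives
\begin{equation}\label{unfold}
(Pw|Pu)_{L^2(Y)}=\sum_{\ga\in\Ga}(w|\ga\cdot u)_{L^2(X)}.
\end{equation}

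Let $\cD$ be the space of forms $u\in C_0^\infty(\wedge^pT^*X)$ which are \textit{$K$-finite},
meaning that $K\cdot u$ spans a finite dimensional space. It is stable under $\De_p$.

\begin{lem}\label{dense}
The space $P\cD$ is dense in $L^2(\wedge^pT^*Y)$.
\end{lem}

\begin{proof}
Let $u\in C_0^\infty(\wedge^pT^*X)$, and let $\chi\in C_0^\infty(X)$ be radial and equal to $1$ on
$\supp u$. In normal coordinates at $o$ the group $K$ acts linearly, so $\chi\omega\in\cD$ for
every form $\omega$ with polynomial coefficients. By the Weierstrass theorem, $u$ is a uniform
limit of such forms $\chi\omega_j$. Their supports lie in a fixed compact set, hence
$P(\chi\omega_j)\to Pu$ in $L^2$.
\end{proof}

\subsection{The shifted wave equation}

Let $Z$ be a complete Riemannian manifold, $\De$ its Laplacian on $p$-forms, and
$u\in C_0^\infty(\wedge^pT^*Z)$. We use the following textbook fact: the Cauchy problem
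\begin{equation}\label{wave}
\partial_t^2w+(\De-\al_p)w=0,\qquad w(0)=u,\quad\partial_tw(0)=0
\end{equation}
has a unique smooth solution on $\R\times Z$, and $w(t)$ is supported within distance $|t|$ of
$\supp u$ (see e.g. \cite{BGP}, Theorem~3.2.11, applied to the Lorentzian product $\R\times Z$).

The solution is $w(t)=c_t(\De)u$, where
$$c_t(\la)=\begin{cases}
\cos\big(t\sqrt{\la-\al_p}\big)&\text{if }\la\ge\al_p,\\
\cosh\big(t\sqrt{\al_p-\la}\big)&\text{if }\la\le\al_p.
\end{cases}$$
Indeed, the spectral projector $\Pi_L=\un_{[0,L]}(\De)$ turns \eqref{wave} into an ordinary
differential equation in $L^2$ whose coefficient is a bounded operator. Thus
$\Pi_Lw(t)=c_t(\De)\Pi_Lu$, and we let $L\to+\infty$.

If $w$ solves \eqref{wave} on $X$, then $Pw$ solves it on $Y$ with initial value $Pu$. Hence
$c_t(\De_p^\Ga)Pu=Pc_t(\De_p)u$. When $u$ is supported in the ball $B(o,R)$, formula
\eqref{unfold} and the support property yield
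\begin{equation}\label{sum}
\big(c_t(\De_p^\Ga)Pu\,\big|\,Pu\big)
=\sum_{\ga\in\Ga,\ |\ga|\le t+2R}\big(c_t(\De_p)u\,\big|\,\ga\cdot u\big)\qquad\forall t\ge0.
\end{equation}

\section{Functions of the Hodge-de~Rham Laplacian on hyperbolic spaces}

Here is the only estimate on $X$ that we require. What matters is that the constant does not depend
on the function $f$.

\begin{prop}\label{decay}
For each $u\in\cD$ there is a constant $C$ such that
$$\big|\big(f(\De_p)u\,\big|\,g\cdot u\big)\big|\le C\,e^{-\rho|g|}$$
for all $g\in G$ and all Borel functions $f$ with $|f|\le1$.
\end{prop}

\begin{proof}
We may assume that $\|u\|_{L^2}=1$. Fix $R$ with $\supp u\subset B(o,R)$, complete $u_1=u$ to an
orthonormal basis $u_1,\ldots,u_N$ of the span of $K\cdot u$, and set
$$F(x)=\sum_{i=1}^N\big|(f(\De_p)u_i)(x)\big|^2,\qquad\text{so that}\quad\int_XF\le N.$$
The function $F$ does not depend on the choice of the orthonormal basis. Each $k\in K$ commutes
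with $f(\De_p)$ and maps $(u_i)$ to another orthonormal basis, so $F$ is $K$-invariant. Put
$r=|g|$. As $K$ is transitive on $S_r$, the integral of $F$ is the same over all balls of radius
$R$ centred on $S_r$.

Take a maximal disjoint family of such balls, and let $m$ be their number. The concentric balls of
radius $2R$ cover $S_r$, so those of radius $2R+1$ cover the shell in \eqref{shell}. Thus
$m\ge c_R\,e^{2\rho r}$, with $c_R=c/\operatorname{vol}B(o,2R+1)$. Since $g\cdot u$ has norm $1$
and is supported in $B(go,R)$, the Cauchy-Schwarz inequality gives
\begin{equation*}
\big|\big(f(\De_p)u\,\big|\,g\cdot u\big)\big|^2\le\int_{B(go,R)}F\le\frac Nm
\le\frac{N}{c_R}\,e^{-2\rho r}.\qedhere
\end{equation*}
\end{proof}

\section{The form spectrum of hyperbolic manifolds}

\subsection{Spectral results}

We prove Theorem~\ref{princ} in the following form.

\begin{thm}\label{principal}
Let $\kappa=\max\{\de(\Ga)-\rho,0\}$. Then
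$$\spec\De_p^\Ga\subset\begin{cases}
[\al_p-\kappa^2,+\infty)&\text{if }p\ne\frac{dn}{2},\\
\{0\}\cup[\al_p-\kappa^2,+\infty)&\text{if }p=\frac{dn}{2}.
\end{cases}$$
\end{thm}

Since $\beta_p=\al_p-\kappa^2$, this contains the bounds of Theorem~\ref{princ}. It also contains
its last assertion. Indeed, if $p=\frac{dn}{2}$ then $\al_p>0$, so the condition
$\de(\Ga)<\rho+\sqrt{\al_p}$ gives $\al_p-\kappa^2>0$; and an isolated point of the spectrum of a
self-adjoint operator is an eigenvalue.

\begin{proof}
Let $E$ be the spectral projector of $\De_p^\Ga$ for the open interval
$I=(-\infty,\al_p-\kappa^2)$. We claim that
\begin{equation}\label{claim}
EPu=0\quad\text{for every $u\in\cD$ orthogonal to $\ker\De_p$.}
\end{equation}

Fix such a form $u$, supported in $B(o,R)$, and let $\mu$ be the spectral measure of $Pu$ for
$\De_p^\Ga$. By Theorem~\ref{specX} we have $c_t(\De_p)u=f_t(\De_p)u$, where
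$f_t=c_t\un_{[\al_p,+\infty)}$ satisfies $|f_t|\le1$. Let $\si>s>\kappa$. From \eqref{sum} and
Proposition~\ref{decay} we get, for all $t\ge0$,
$$\int c_t\,d\mu\le C\sum_{|\ga|\le t+2R}e^{-\rho|\ga|}
\le C\,e^{s(t+2R)}\sum_{\ga\in\Ga}e^{-(\rho+s)|\ga|}=C'e^{st},$$
and $C'$ is finite because $\rho+s>\de(\Ga)$. On the other hand, $1+c_t$ is nonnegative everywhere,
and is at least $\cosh\si t$ on $(-\infty,\al_p-\si^2]$. Therefore
$$\mu\big((-\infty,\al_p-\si^2]\big)\le\frac{\|Pu\|_{L^2}^2+C'e^{st}}{\cosh\si t}
\underset{t\to+\infty}{\longrightarrow}0.$$
As $\si>\kappa$ is arbitrary, $\|EPu\|_{L^2}^2=\mu(I)=0$, which is \eqref{claim}.

If $p\ne\frac{dn}{2}$, then \eqref{claim} applies to all $u\in\cD$. Hence $E=0$ by
Lemma~\ref{dense}, and $I$ does not meet the spectrum.

If $p=\frac{dn}{2}$, then \eqref{claim} applies to $\De_pu$ for all $u\in\cD$, and gives
$\De_p^\Ga EPu=EP\De_pu=0$. The operator $\De_p^\Ga E$ is bounded, so it vanishes by
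Lemma~\ref{dense}. Hence the open set $I\smallsetminus\{0\}$ does not meet the spectrum.
\end{proof}

The proof of Theorem~\ref{princ} is now complete. When $\de(\Ga)<\rho$, the resolvent method also
shows that the spectrum is absolutely continuous away from finitely many points (\cite{CP},
\S4.1). This information is not lost in our approach, and the only point to be excluded is $0$ in
the middle degree.

\begin{prop}\label{ac}
Suppose that $\sum_{\ga\in\Ga}e^{-\rho|\ga|}<+\infty$, as is the case when $\de(\Ga)<\rho$. Then
the spectrum of $\De_p^\Ga$ is purely absolutely continuous, apart from the possible eigenvalue $0$
when $p=\frac{dn}{2}$.
\end{prop}

\begin{proof}
Here $\kappa=0$. Take $u$ and $\mu$ as in the previous proof, so that $\mu$ is carried by
$[\al_p,+\infty)$. By Theorem~\ref{specX}, the complex measures
$\nu_\ga(A)=(\un_A(\De_p)u|\ga\cdot u)$ are absolutely continuous and carried by the same interval.
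By Proposition~\ref{decay}, the total variation of $\nu_\ga$ is at most $Ce^{-\rho|\ga|}$. So
$\nu=\sum_\ga\nu_\ga$ is a finite absolutely continuous measure, and \eqref{sum} says that
$\int c_t\,d\mu=\int c_t\,d\nu$ for all $t\ge0$. In the variable $\sqrt{\la-\al_p}$ this is an
equality of cosine transforms, whence $\mu=\nu$.

Let $A$ be a Borel set of Lebesgue measure zero. We have shown that $\un_A(\De_p^\Ga)Pu=0$. If
$p\ne\frac{dn}{2}$, Lemma~\ref{dense} gives $\un_A(\De_p^\Ga)=0$. If $p=\frac{dn}{2}$, we use the
forms $\De_pu$ with $u\in\cD$, and reach the same conclusion whenever $0\notin A$.
\end{proof}

\subsection{Comparison with other methods}

Proposition~\ref{decay} takes the place of the analysis in Section~3 of \cite{CP}. We do not need
the radial part of the Casimir operator, the series solution of the resulting system, its
normalization at the origin, or the hypergeometric expression of the scalar Green kernel. Nor do we
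use Theorem~\ref{SC}: since $\al_0=\rho^2$, its lower bound is the case $p=0$ of
Theorem~\ref{principal}. On the other hand, we do not obtain the meromorphic continuation of the
resolvent, which is a separate result of \cite{CP}.

Another approach goes through the representation $L^2(\Ga\backslash G)$. The decay of its matrix
coefficients is governed by the growth of $\Ga$; see C.~Lutsko, T.~Weich and L.~Wolf (\cite{LWW})
and Y.~Benoist and S.~Liang (\cite{BL}) for results in any rank. For $\de(\Ga)\le\rho$ this
representation is tempered, by the criterion of \cite{CHH}, and that case of Theorem~\ref{princ}
can be deduced. For $\de(\Ga)>\rho$, one would still have to convert a decay rate into a bound for
the Casimir eigenvalues of nontempered, nonspherical representations. In the proof above, the
growth of $\cosh\si t$ does this directly, and $L^2(\Ga\backslash G)$ is never decomposed.

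Finally, the Bochner-Weitzenb\"ock formula and the Kato inequality give a quick lower bound from
Theorem~\ref{SC}, but a weaker one. Below the middle degree it falls short of $\beta_p$ by $p$ in
the real case and by $p(p+2)$ in the complex case (\cite{CP}, \S4.2).

\end{document}
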